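# One hyperplane for each coloring

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

In [A], Aluffi attaches to a graph, and more generally to a matroid embedded in $\mathbb P^n$, an iterated blow-up $V$ of $\mathbb P^n$ carrying a divisor class $S(t)$ and a curve class $\gamma_0$. His main theorem identifies $S(t)\cdot\gamma_0$ with the characteristic polynomial. From it he derives a congruence for the degrees $d(m,n)$ of certain images of $V$. This note gives simpler proofs of both results, which read as follows (the notation is set up below).

**Theorem.** *Let $\mathcal L$ be the lattice of flats of a finite set of points in $\mathbb P^n$, of rank less than $n$.*

1. *For every flat $x$, $\;S(t)\cdot\gamma_x=p(\mathcal L/x,t)$. If $\mathcal L$ comes from a graph with $c$ components, then $m^c\,S(m)\cdot\gamma_0$ is the number of its proper $m$-colorings.*
2. *Let $m>0$, and assume $p(\mathcal L/x,m)\ge0$ for all $x$, as is the case for regular matroids. If $n$ is prime, then $d(m,n)\equiv p(\mathcal L,m)\pmod n$.*

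The idea is easiest to see for a graph. To every coloring, *proper or not*, assign a general hyperplane through the points that represent its monochromatic edges. The proper transforms of these hyperplanes add up to $m^cS(m)$, up to auxiliary divisors, and $\gamma_0$ counts the hyperplanes on which no condition was imposed. This proves (1) for graphs. For (2), we take the $n$-th power of such a sum and rotate the factors.

The argument in [A] identifies the fibers of exceptional divisors with the varieties of the contractions of $\mathcal L$, and matches the classes $\gamma_x$ under this identification. It then evaluates each exceptional divisor on each $\gamma_x$ through the Möbius recursion. It quotes the Möbius expansion of the chromatic polynomial to return to graphs, and a theorem of Crapo to obtain positivity for regular matroids. We need none of these steps. For graphs and regular matroids, one count gives both the coefficients and their positivity. For arbitrary matroids, the Möbius function enters only as the definition of $p$.

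One definition needs correcting. In [A], $d(m,n)$ is defined by the linear system of $S(m)$, but computed from that of a modified class $\overline S(m)$, on the ground that the two give the same map (Lemma 4.1 there). They need not, and with the complete system $|S(m)|$ the congruence fails for the 4-cycle (§3.2). We therefore use $\overline S(m)$, so that $d(m,n)$ is the number actually treated in the proof of [A, Theorem 4.4]. All references to [A] are to the arXiv version.

Our ingredients are old. Sorting colorings by their monochromatic edges is classical (see [R]), and the version for regular matroids is Crapo's [C]. The closest precedent is the end of §1 of [A], where unions of hyperplanes representing $\overline S(m)$ are obtained as a consequence of the theorem and recognized as Möbius inversion. Our contribution is to index the hyperplanes by colorings, so that the union can be written down first and the theorem read off from it. In (2), the plan of expanding $\overline S(m)^n$ and using $H_x^n=0$ is Aluffi's. The rotation, which replaces his use of multinomial coefficients and Fermat's theorem, is the familiar necklace argument [G]. Lemma 2.1 is standard in the theory of wonderful models [D-P], and the classes $H_x$ are analogues of the simplicial generators of [B-E-S].

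A reader interested only in the chromatic polynomial can stop after §2.1. The proof of the Theorem is complete after Theorem 3.1.

## §1. The chromatic polynomial as a count of hyperplanes

We first recall the construction, over any algebraically closed field $k$. Let $\mathcal C\subset\mathbb P^n$ be finite. The *flats* are the subspaces spanned by subsets of $\mathcal C$. They form a lattice $\mathcal L$ under inclusion, with minimum $0=\emptyset$. Put $r(x)=\dim x+1$, let $r$ be the rank of the largest flat, and assume $n>r$. Let $\mathcal M$ consist of those intersections of flats that are not flats.

The variety $V$ is obtained by blowing up the proper transforms of the nonempty members of $\mathcal L\cup\mathcal M$, lowest dimension first. The pull-back to $V$ of the exceptional divisor over $y$ is written $E_y$ if $y\in\mathcal L$, and $F_y$ if $y\in\mathcal M$. For a flat $x$, let $H_x$ be the class of the proper transform of a general hyperplane through $x$. This hyperplane picks up one exceptional divisor for each center inside $x$:
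$$H_x=H_0-\sum_{y\in\mathcal L,\ 0<y\le x}E_y-\sum_{y\in\mathcal M,\ y\subset x}F_y. \tag{1}$$
We check this routine formula in Lemma 2.1.

The group $\operatorname{Pic}V$ is free on $H_0$, the $E_y$ and the $F_y$. Since (1) is triangular, the $H_x$ and the $F_y$ form another basis. The class $\gamma_x\in A_1V$ is dual to $H_x$ in this second basis, so $D\cdot\gamma_x$ is the coefficient of $H_x$ in $D$. Finally,
$$S(t)=t^rH_0-\sum_{y\in\mathcal L,\ y\neq0}t^{\,r-r(y)}E_y .$$
We write "mod $F$" for equality modulo the $F_y$, and $\overline S(t)$ for the combination of the $H_x$ that equals $S(t)$ mod $F$.

Now let $G$ be a simple graph with $N$ vertices and $c$ components. Assign independent vectors $v_i$ to the vertices, and represent the edge $ij$ by the point $[v_i-v_j]$. An edge lies in the span $y$ of an edge set $A$ exactly when a path in $A$ joins its ends. The spanning subgraph with edge set $A$ has $N-r(y)$ components; in particular $r=N-c$.

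**Theorem 1.1.** *The number of proper $m$-colorings of $G$ is $m^c\,S(m)\cdot\gamma_0$.*

*Proof.* For each of the $m^N$ colorings $f$ of the vertices, let $x(f)$ be the span of the monochromatic edges. Every edge in $x(f)$ is itself monochromatic, since a monochromatic path joins its ends. So $y\le x(f)$ if and only if $f$ is constant on each of the $N-r(y)$ components determined by the edges in $y$. There are $m^{N-r(y)}$ such $f$. Adding (1) over all colorings gives
$$\sum_fH_{x(f)}=m^NH_0-\sum_{y\ne0}m^{N-r(y)}E_y=m^c\,S(m)\quad\text{mod }F .$$
The product of the left side with $\gamma_0$ counts the $f$ with $x(f)=0$, that is, the proper colorings. $\square$

Taking the product with $\gamma_x$ instead counts the $f$ with $x(f)=x$. These are the proper colorings of the contraction $G/x$.

**Example.** The edges of a triangle give three points $e_1,e_2,e_3$ on a line $\ell$. Of the 27 colorings with three colors, six are proper, three are constant, and each edge is the only monochromatic edge of six others. Hence
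$$3\,\overline S(3)=6H_0+6(H_{e_1}+H_{e_2}+H_{e_3})+3H_\ell .$$

## §2. Arbitrary matroids

From now on $\mathcal C$ is any finite set of points as in §1.

### §2.1. Projections from flats

The following lemma contains all that we need about the blow-ups.

**Lemma 2.1.** *Formula (1) holds. Moreover, projection from a flat $x$ lifts to a morphism $V\to\mathbb P^{n-r(x)}$, which pulls the hyperplane class back to $H_x$.*

*Proof.* Blow up one center at a time. Write $w'$ for the current proper transform of $w\in\mathcal L\cup\mathcal M$, which is empty once $w$ has been blown up. We maintain two properties, both clear in $\mathbb P^n$: locally there are coordinates in which all the $w'$ are affine-linear, and $w'\cap z'=(w\cap z)'$ for all $w,z$.

Let $y'$ be the next center. If $y\not\subseteq w$, then $w\cap y$ is empty or has already been blown up, so $w'$ misses $y'$. If $y\subseteq w$, then $y'\subseteq w'$. Near a point of $y'$, make an affine change of coordinates so that $y'=\{u_1=\dots=u_s=0\}$. Each $w'\supseteq y'$ is then defined by linear forms $\lambda(u)$. On a standard chart $u=\varepsilon\cdot(1,v_2,\dots,v_s)$ of the blow-up,
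$$\lambda(u)=\varepsilon\,\lambda(1,v_2,\dots,v_s),$$
and the second factors define the new proper transform. Thus both properties persist. We also see that the ideal of $w'$ pulls back to the ideal of its proper transform, multiplied by the ideal of the exceptional divisor exactly when $y\subseteq w$.

At the end all proper transforms are empty. So the ideal of $x$ pulls back to $\mathcal O_V(-D_x)$, where $D_x$ is the sum of the $E_y$ and $F_y$ with $y\subseteq x$. The $n+1-r(x)$ linear forms defining $x$ therefore generate $\mathcal O_V(H_0-D_x)$, and they give the morphism. A general member of this base-point-free system has no exceptional component, so $H_x=H_0-D_x$. $\square$

### §2.2. The characteristic polynomial

Let $\zeta(y,x)$ be $1$ if $y\le x$ and $0$ otherwise. By definition, the Möbius function $\mu$ of $\mathcal L$ is the inverse of the matrix $\zeta$, and
$$p(\mathcal L/x,t)=\sum_{y\ge x}\mu(x,y)\,t^{\,r-r(y)},\qquad p(\mathcal L,t)=p(\mathcal L/0,t).$$

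**Theorem 2.2.** *We have $\overline S(t)=\sum_x p(\mathcal L/x,t)\,H_x$. Equivalently, $S(t)\cdot\gamma_x=p(\mathcal L/x,t)$ for every flat $x$.*

*Proof.* Substitute (1) into $\sum_x a_xH_x$ and compare the coefficients of $H_0$ and the $E_y$ with those in $S(t)$. We find that $\sum_x a_xH_x=\overline S(t)$ if and only if
$$\sum_{x\ge y}a_x=t^{\,r-r(y)}\qquad\text{for all }y\in\mathcal L. \tag{2}$$
The matrix of this system is $\zeta$, so its unique solution is $a_x=p(\mathcal L/x,t)$. $\square$

For regular matroids, (2) can be solved by counting, as in §1. Recall that the matroid of $\mathcal C$ is *regular* if it is represented over $\mathbb Q$ by vectors $v_e\in\mathbb Z^r$, $e\in\mathcal C$, whose maximal independent subsets are all $\mathbb Z$-bases. Graphical matroids are regular.

**Proposition 2.3.** *If the matroid is regular, then $p(\mathcal L/x,m)\ge0$ for all flats $x$ and all integers $m>0$.*

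*Proof.* For a homomorphism $f:\mathbb Z^r\to\mathbb Z/m$, let $x(f)$ be the span of the points $e$ with $f(v_e)=0$. An independent set $B$ of the vectors extends to a $\mathbb Z$-basis, so every $v_e$ in its rational span is an integer combination of $B$. Hence $f(v_e)=0$ for all $e\in\mathcal C\cap x(f)$. It follows that $y\le x(f)$ if and only if $f$ kills a chosen maximal independent set of the $v_e$ with $e\in y$. There are $m^{r-r(y)}$ such $f$. So the nonnegative numbers $a_x=\#\{f:x(f)=x\}$ solve (2) for $t=m$. $\square$

## §3. Degrees; the choice of linear system

### §3.1. The congruence

Fix an integer $m>0$ such that $p(\mathcal L/x,m)\ge0$ for all $x$. The matroids called *nice* in [A] are those for which this holds for every $m>0$. By Theorem 2.2 we can write
$$\overline S(m)=\sum_{f\in\Phi}H_{x(f)},$$
where $\Phi$ is a finite index set in which each flat $x$ occurs $p(\mathcal L/x,m)$ times. For a regular matroid we may take the "colorings" $\Phi=\operatorname{Hom}(\mathbb Z^r,\mathbb Z/m)$.

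By Lemma 2.1, $|\overline S(m)|$ has no base points, so it defines a morphism $\sigma$ to a projective space. Let $d(m,n)$ be the degree of the $n$-cycle $\sigma_*[V]$.

**Theorem 3.1.** *If $n$ is prime, then $d(m,n)\equiv p(\mathcal L,m)\pmod n$.*

*Proof.* By the projection formula,
$$d(m,n)=\overline S(m)^n=\sum_{(f_1,\dots,f_n)\in\Phi^n}H_{x(f_1)}\cdots H_{x(f_n)}. \tag{3}$$
Rotating a tuple does not change its term. Since $n$ is prime, the nonconstant tuples fall into orbits of size $n$, so $d(m,n)\equiv\sum_fH_{x(f)}^n \pmod n$. Now $H_0^n=1$. For $x\ne0$ we have $H_x^n=0$, because $H_x$ is pulled back from a space of dimension less than $n$. The sum thus counts the $f$ with $x(f)=0$, and there are $p(\mathcal L,m)$ of them. $\square$

The statement of [A, Theorem 4.4] also admits $n=r$. In that case the last center is a divisor, and $H_x=0$ for the largest flat. Lemma 2.1, the formula for $\overline S(m)$ and the proof just given apply unchanged.

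**Remark.** Formula (3) also leads to an exact description of $d(m,n)$. By B. Li's computation of the multidegrees of a product of linear projections [L, Theorem 1.1], $H_{x_1}\cdots H_{x_n}$ equals $1$ if
$$r\Big(\bigcap_{i\in I}x_i\Big)+|I|\le n\qquad\text{for all nonempty }I\subseteq\{1,\dots,n\},$$
and equals $0$ otherwise. So $d(m,n)$ counts the tuples in $\Phi^n$ whose flats satisfy these inequalities.

For the triangle, $p(t)=(t-1)(t-2)$. The inequality with $|I|=n$ says that the tuple is proper as a coloring with $m^n$ colors. The others exclude only the tuples with one proper and $n-1$ constant entries. Hence
$$d(m,n)=p(m^n)-n\,p(m).$$
For instance $d(5,7)=6103281168$, in agreement with the table in [A].

### §3.2. Why $\overline S(m)$ is needed

When $\mathcal M$ is empty, as for the triangle, $S(m)=\overline S(m)$. In general their difference is a combination of the $F_y$ that need not be a fixed part of $|S(m)|$, and this affects the congruence.

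**Proposition 3.2.** *Let $G$ be the 4-cycle, for which $r=3$ and $p(\mathcal L,2)=1$. Let $d'$ be the degree of the image $n$-cycle of the rational map defined by the complete system $|S(2)|$. For every prime $n>3$ we have $d'\equiv7\not\equiv1\pmod n$.*

*Proof.* Use coordinates $u_0,u_1,u_2,z_3,\dots,z_n$, and put $Z=(z_3,\dots,z_n)$. The configuration consists of four points of the plane $z=0$, no three collinear. The six lines joining them form three reducible conics, with equations $Q_1,Q_2,Q_3\in k[u]$ scaled so that $Q_1+Q_2+Q_3=0$. The ideal of the four points in $k[u]$ is the complete intersection $J=(Q_1,Q_2)$. Its square
$$J^2=(Q_1Q_2,\,Q_1Q_3,\,Q_2Q_3)$$
is therefore unmixed, and so is the ideal of forms singular at the four points.

The sections of $S(2)$ are the octics of multiplicity at least $4$ at the points, $2$ along the lines, and $1$ along the plane. For an octic $\sum_\alpha z^\alpha g_\alpha(u)$, these conditions say that $g_\alpha$ lies in $(0)$, $(Q_1Q_2Q_3)$, $J^2$, $J$ for $|\alpha|=0,1,2,3$ respectively. So the sections are the octics in
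$$Z\,Q_1Q_2Q_3+Z^2J^2+Z^3J+Z^4=Z\,(Q_1,Z)(Q_2,Z)(Q_3,Z).$$
This space is the product of five linear systems: all hyperplanes, the hyperplanes through the plane, and the quadrics through each of the three conics. Let $A,B,C_1,C_2,C_3$ be their base-point-free classes on the blow-up of the product of their base ideals. By rotation,
$$d'=(A+B+C_1+C_2+C_3)^n\equiv A^n+B^n+C_1^n+C_2^n+C_3^n\pmod n .$$
As before, $A^n=1$ and $B^n=0$.

Each conic $K$ is the base scheme of its system of quadrics. It is a complete intersection curve of degree $2$, with normal bundle $\mathcal O(2)\oplus\mathcal O(1)^{\oplus(n-2)}$ of degree $2n$. With $h$ the hyperplane class, the degree formula [F, Proposition 4.4] gives
$$C_j^n=2^n-\int_K(1+2h)^n\cap s(K,\mathbb P^n)=2^n-(4n-2n)\equiv2\pmod n .$$
Hence $d'\equiv1+3\cdot2=7 \pmod n$. $\square$
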